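\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}

\newcommand{\hp}{\hat{\pi}}
\newcommand{\hm}{\tilde{\mu}}
\newcommand{\tp}{\tilde{\pi}}
\newcommand{\bp}{\mathbf{p}}
\newtheorem{prop}{Proposition}
\newtheorem{assume}{Assumption}

\begin{document}

\title{\textbf{Motivated Reasoning and Climate Change Inaction:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main result of \citet{Denter} on electoral competition when voters hold motivated beliefs. If severe climate change is very costly, inaction is the only equilibrium. If it is less costly, an efficient equilibrium exists as well. Existence follows from the fact that anticipatory utility is affine in the voter's belief. Uniqueness follows from one inequality: no voter thinks that climate action is more likely than severe climate change. The proof uses no derivatives and no classification of voting equilibria, and it does not need the original lower bound on the precision of voters' signals.
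\end{abstract}

\section{Introduction}

\begin{flushright}
\emph{``Wishful thinking (denial of bad news) is shown to be\\
contagious when it is harmful to others [\dots]''}

\vspace{3mm}

\citet{Benabou}
\end{flushright}

\vspace{3mm}

A politician who knows that climate change is severe has little reason to act if voters prefer not to believe it. \citet{Denter} turns this observation into a model in which two informed candidates compete for voters who choose how much weight to give their own evidence. His main result, Proposition~3 of that paper, identifies a threshold for the loss from severe climate change. At or above it, candidates never propose action. Below it, inaction remains an equilibrium, but there is another in which they always propose the right policy.

The original proof has several stages. It differentiates anticipatory utility with respect to the voter's distortion, lists the optimal distortions (Lemma~1) and the resulting beliefs (Corollary~1), and studies the voting equilibria for an arbitrary inference from the platforms, in three parameter regions (Proposition~1). It then solves the platform stage (Proposition~2) and combines the pieces.

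Our purpose is to reach the full result directly. Anticipatory utility is affine in the belief that climate change is severe, so the sign of one slope determines what a voter wants to believe. Each of the two equilibria can then be checked in a few lines. For uniqueness we start from a fact that involves no optimization: reassuring signals cannot be distorted into alarming ones, so action loses whenever climate change is mild. A voter can therefore be certain of action only if she is certain that climate change is severe. When losses are large, this disposes of the only case in which she might not be drawn to denial.

\paragraph{Related Literature:}
The closest paper is \citet{Denter}, and we know of no other proof of its result. The model, the result and the two equilibria are his. So are several ingredients used below. Our slope is a factor in his derivative, our formula for the candidates' payoffs condenses his dominance argument, and he uses the votes of those with reassuring signals to treat the threshold case. We differ in optimizing over beliefs rather than distortions, and in starting from the inequality above. This makes his intermediate results unnecessary, and we use none of them.

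The model draws on two literatures. The first studies candidates who are better informed than voters; see \citet{HL} and, for perfectly informed candidates, \citet{Gratton}. The second studies beliefs chosen for the comfort they give, as in \citet{AD} and \citet{BP}, with applications to elections by \citet{Levy} and \citet{LeYaouanq}. Our reading of the slope follows \citet{Benabou}, where the incentive to deny bad news depends on how much worse the bad state is, given what others do.

\bigskip

Section~\ref{sec:model} sets out the model and Section~\ref{sec:EQ} states the result. Section~\ref{sec:discussion} examines two of the original assumptions, Section~\ref{sec:ext} covers mixed strategies, and Section~\ref{sec:conclusion} sums up. The appendix contains the proofs.

\section{The Model}
\label{sec:model}

Climate change is mild ($\omega=0$) or severe ($\omega=1$), the latter with probability $q\in(0,1)$. Two candidates observe $\omega$ and simultaneously commit to platforms $\bp=(p_1,p_2)\in\{0,1\}^2$. A unit mass of voters elects one of them by majority rule. A voter's utility $u(p,\omega)$ from the winning policy $p$ is
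\[
u(0,0)=0,\qquad u(1,0)=-1,\qquad u(0,1)=-\Delta-b,\qquad u(1,1)=-\Delta,
\]
where $\Delta,b>0$. If she assigns probability $\pi$ to $\omega=1$, her expected gain from policy~1 over policy~0 is $(1+b)\pi-1$. She thus prefers policy~1 if $\pi>\tp\equiv 1/(1+b)$ and policy~0 if $\pi<\tp$. The prior favors policy~0:

\begin{assume}
$q<\tp$.
\end{assume}

Each voter has a private signal $s$. In state $\omega$, signals are normally distributed in the population with mean $(2\omega-1)\mu$ and variance $\sigma^2$, where $\mu,\sigma>0$. In particular, a strict majority has $s<0$ in state~0, and a strict majority has $s>0$ in state~1.

Let $\hp$ be the belief that $\omega=1$ given the platforms alone. A voter updates it as if $\mu$ were a number $\hm\in[0,\infty]$ of her choice:
\begin{equation}
\label{eq:pi}
\pi=\pi(s,\bp,\hm)=\frac{\hp}{\hp+(1-\hp)\,e^{-2\hm s/\sigma^2}},
\end{equation}
where the value at $\hm=\infty$ is the limit. She also assigns a probability $\kappa$ to policy~1 being enacted. Her anticipatory utility is
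\begin{equation}
\label{eq:AU}
AU=-\kappa\,[\pi\Delta+1-\pi]-(1-\kappa)\,\pi(\Delta+b).
\end{equation}

Voters respond to policies and not to the candidates' names. If $p_1=p_2$, each candidate wins with probability $\frac12$. If $p_1\neq p_2$, let $x_\omega$ be the probability that policy~1 wins in state $\omega$. It is $0$, $\frac12$ or $1$ according as that policy receives less than, exactly or more than half of the votes. An \emph{equilibrium} satisfies four conditions:
\begin{enumerate}
\item[(i)] Each voter's $\hm$ maximizes $AU$ with her $\kappa$ held fixed. She keeps $\hm=\mu$ whenever $\mu$ is a maximizer.
\item[(ii)] Each voter votes sincerely, given her $\pi$.
\item[(iii)] Each voter's $\kappa$ is correct, given her $\pi$. That is, $\kappa=p_1$ if $p_1=p_2$, and $\kappa=\pi x_1+(1-\pi)x_0$ if $p_1\neq p_2$.\footnote{\citet{Denter} states this condition in words. The formula is how he applies it, for example in part~1(b) of his Proposition~1.}
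\item[(iv)] In each state, each candidate maximizes his probability of winning.
\end{enumerate}
As in \citet{Denter}, we consider only equilibria in which the two candidates use the same strategy. The belief $\hp$ follows Bayes' rule on the equilibrium path, and $\hp=q$ if $p_1\neq p_2$ off the path. A pair of identical platforms off the path can be reached only if both candidates deviate, and beliefs there affect no one's incentives. We disregard such pairs when describing or counting equilibria.

\section{Equilibrium}
\label{sec:EQ}

We first rewrite the payoffs of voters and candidates, and then state the result.

\subsection{Voter Behavior}

Collecting the terms in $\pi$ in \eqref{eq:AU} gives
\begin{equation}
\label{eq:L}
AU=-\kappa-\pi L(\kappa),\qquad\text{where}\quad L(\kappa)\equiv(1-\kappa)(\Delta+b)+\kappa(\Delta-1).
\end{equation}
Here $L(\kappa)$ measures how much worse the severe state is than the mild one when policy~1 has probability $\kappa$. Condition (i) now reads:
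\begin{equation}
\label{eq:rule}
\text{minimize $\pi$ if $L(\kappa)>0$,\quad maximize $\pi$ if $L(\kappa)<0$,\quad keep $\hm=\mu$ if $L(\kappa)=0$.}
\end{equation}
For $\hp\in(0,1)$, the beliefs that \eqref{eq:pi} makes feasible are $[0,\hp]$ if $s<0$ and $[\hp,1]$ if $s>0$, and each comes from exactly one $\hm$. If $s=0$ or $\hp\in\{0,1\}$, only $\pi=\hp$ is feasible, and the voter keeps $\hm=\mu$. We may therefore describe her choice by $\pi$ alone.

\subsection{Candidates}

In state $\omega$, candidate $i$ beats candidate $j$ with probability
\begin{equation}
\label{eq:win}
\tfrac12+(p_i-p_j)\left(x_\omega-\tfrac12\right).
\end{equation}
Hence, if $x_\omega\in\{0,1\}$, the platform $p_i=x_\omega$ is strictly dominant in that state.

\subsection{Equilibrium Policy Platforms}

Since $L(0)>0$, a voter who expects inaction always wants to believe that climate change is mild. Since $L(1)=\Delta-1$, a voter who expects action wants to believe that it is severe exactly when $\Delta<1$. This is the source of the threshold.

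\begin{prop}[\citealp{Denter}, Proposition 3]
\label{prop:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every $\Delta$, there is a pure strategy equilibrium with $\bp^*=(0,0)$ in both states and $\kappa^*=0$ for all $s$.
\item[(b)] If $\Delta<1$, there is also a pure strategy equilibrium with $\bp^*=(\omega,\omega)$ and $\kappa^*=\pi(s,\bp,\infty)$ for all $s$.
\item[(c)] Every pure strategy equilibrium has the platforms in (a) or those in (b). If $\Delta\geq1$, the equilibrium in (a) is the only one.
\end{enumerate}
\end{prop}

The statements about $\kappa^*$ hold both on the equilibrium path and after a candidate deviates. Thus the right policy can be obtained in both states if and only if $\Delta<1$, and then only if voters expect it.

\section{Discussion and Implications}
\label{sec:discussion}

\subsection{The Precision of Signals}

\citet{Denter} also assumes that $\mu\geq\hat\mu$, where $\hat\mu^2=\frac{\sigma^2}{2}\ln\frac{1-q}{bq}$. Proposition~\ref{prop:main} holds for every $\mu>0$, and in the added range motivated reasoning can help. A sincere Bayesian voter with $\hp=q$ supports policy~1 only if $s\geq\hat\mu^2/\mu$. If $\mu<\hat\mu$, this cutoff exceeds the median signal in both states, so $x_0=x_1=0$ and inaction is the only pure strategy outcome. Motivated voters with the same signals can sustain the efficient equilibrium, provided that $\Delta<1$.

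\subsection{Indifferent Voters}

The rule that an indifferent voter keeps $\hm=\mu$ decides the case $\Delta=1$. There $L(1)=0$, so without the rule a voter with $s>0$ and $\kappa=1$ could choose $\pi=1$, and the construction in part (b) would still be an equilibrium. For $\Delta>1$, $L$ is positive on all of $[0,1]$, and inaction follows however ties are broken.

\section{Extensions}
\label{sec:ext}

\citet{Denter} also argues that candidates do not randomize, so that uniqueness holds among all symmetric equilibria. This too is true for every $\mu>0$. We follow his three cases for randomization in both states, with a comparison of medians in place of the bound on $\mu$, and we add the case of randomization in one state.

\begin{prop}
\label{prop:mixed}
In every equilibrium, the candidates use pure strategies.
\end{prop}

\section{Conclusion}
\label{sec:conclusion}

Denter's result rests on the signs of two numbers, $L(0)=\Delta+b$ and $L(1)=\Delta-1$. The first is positive, which makes the expectation of inaction self-fulfilling. Trust in the political process is self-fulfilling exactly when the second is negative.

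\appendix

\section{Mathematical Appendix}

\subsection{Proof of Proposition \ref{prop:main}}

Identical platforms fix $\kappa$ and the winning chances, and \eqref{eq:rule} then fixes each voter's belief. So we need only consider voters who face $p_1\neq p_2$. With pure strategies this is off the path, and $\hp=q$.

\paragraph{(a)} Give every voter $\kappa=0$ and her smallest feasible belief. This satisfies \eqref{eq:rule}, because $L(0)>0$. Everyone has $\pi\leq q<\tp$ and votes for policy~0, so $x_0=x_1=0$. Hence $\kappa=0$ is correct, and by \eqref{eq:win} both candidates offer policy~0.

\paragraph{(b)} Give every voter $\kappa=\pi=\pi(s,\bp,\infty)$, which is $0$, $q$ or $1$ according as $s<0$, $s=0$ or $s>0$. This satisfies \eqref{eq:rule}, because $L(0)>0>L(1)$ and only $q$ is feasible at $s=0$. Exactly those with $s>0$ vote for policy~1, so $x_\omega=\omega$. Hence $\kappa=\pi$ is correct, and by \eqref{eq:win} both candidates offer policy~$\omega$. On the path, platforms reveal the state, so $\kappa=\omega=\pi(s,\bp,\infty)$ there too.

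\paragraph{(c)} Take any pure strategy equilibrium. Voters with $s<0$ have $\pi\leq q<\tp$ whatever they choose, so $x_0=0$. By \eqref{eq:win}, both candidates offer policy~0 in state~0, which leaves only the platforms in (a) and (b). By (iii), every voter has
\begin{equation}
\label{eq:key}
\kappa=\pi x_1\leq\pi .
\end{equation}
Now let $\Delta\geq1$, and suppose that some voter has $L(\kappa)\leq0$. By \eqref{eq:L}, this requires $\kappa=1$ and $L(\kappa)=0$. She then keeps $\hm=\mu$, so $\pi<1=\kappa$, contradicting \eqref{eq:key}. Thus every voter has $L(\kappa)>0$ and holds her smallest feasible belief. As in (a), this forces $x_0=x_1=0$, $\kappa=0$ and $\bp=(0,0)$. \qed

\subsection{Proof of Proposition \ref{prop:mixed}}

By \eqref{eq:win}, randomizing in state $\omega$ requires $x_\omega=\frac12$. If candidates randomize in state $\omega$ only, then $p_1\neq p_2$ reveals that state. All voters have $\pi=\omega$, so $x_\omega=\omega$, a contradiction.

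If they randomize in both states, then $x_0=x_1=\frac12$. After $p_1\neq p_2$ we thus have $\hp\in(0,1)$ and $\kappa=\frac12$ for every voter. Apply \eqref{eq:rule}. If $L(\frac12)>0$, voters with $s<0$ choose $\pi=0$, so $x_0=0$. If $L(\frac12)<0$, voters with $s>0$ choose $\pi=1$, so $x_1=1$. If $L(\frac12)=0$, all keep $\hm=\mu$, and they vote for policy~1 above a common cutoff in $s$ and for policy~0 below it. A tie in both states then requires this cutoff to equal both medians, $-\mu$ and $\mu$. Each case is a contradiction. \qed

\end{document}
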